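\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\suchthat}{\mathrel{;}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Quasicontinuous boundary values]{Plurisubharmonic functions with \\ quasicontinuous boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the boundary functions and the exceptional sets for which the Dirichlet problem for the complex Monge--Ampère operator is well posed. Boundary values are to be attained along every sequence on which some fixed negative plurisubharmonic function stays bounded. Whenever this problem is solvable for continuous data, it is solvable for a bounded function if and only if that function is quasicontinuous with respect to a boundary capacity, and a Borel set may be left out of the boundary condition without loss of uniqueness if and only if it is b-pluripolar. In the unit disk, this covers all bounded measurable data. The main step is to prove that the boundary relative extremal function defines a Choquet capacity. As a consequence, Borel functions with two values are resolutive on every B-regular domain. We also show that a Borel function with three values need not be resolutive in the unit ball of \(\C^n\), \(n>1\).
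\end{abstract}

\maketitle

\section{Introduction}
In classical potential theory, the Dirichlet problem requires no continuity of the boundary function. By Brelot's theorem~\cite{brelot}, every bounded Borel function \(\phi\) on the boundary of a bounded planar domain is \textit{resolutive}, meaning that its upper and lower Perron solutions coincide. The solution is the integral of \(\phi\) against harmonic measure, so the Borel sets on which \(\phi\) may be changed freely are those of harmonic measure zero. See Ransford~\cite[Chapter~4]{ransford}.

Much less is known for the complex Monge--Ampère operator. Following Djire and Wiegerinck~\cite{djire}, call \(E\subset\bd\Omega\) \textit{b-pluripolar} if some negative plurisubharmonic function \(v\not\equiv-\infty\) tends to \(-\infty\) at every point of \(E\). Building on a comparison principle of Rashkovskii~\cite{rashkovskii}, Nilsson~\cite[Theorem~2.3]{nilsson1} studied the problem
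\[
\begin{cases}
u\in\psh(\Omega)\cap L^\infty(\Omega)\\
(dd^cu)^n=\mu\\
\lim_{z\to\zeta}u(z)=\phi(\zeta),\quad\forall\zeta\in\bd\Omega\setminus E,
\end{cases}
\]
where \(\Omega\) is B-regular, the problem for \(\mu\) is solvable for all continuous data, and \(\phi\) is a bounded function with discontinuity set \(E\). His theorem says that there is a unique solution precisely when \(E\) is b-pluripolar, and it locates the discontinuities of that solution. He later allowed quasibounded data, still continuous outside a b-pluripolar set~\cite{nilsson2}, and studied the size of such sets~\cite{nilsson3}. For maximal functions with unbounded data or on more general domains, see also Dieu, Long and Hieu~\cite{dieu} and Dao and Nguyen~\cite{dao}.

Ordinary limits force \(\phi\) to be continuous on \(\bd\Omega\setminus E\), which excludes most of \(L^\infty\) already in the unit disk. Moreover, a discontinuity set is always of type \(F_\sigma\). Comparison with the classical theory raises three questions:
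\begin{enumerate}[label=\alph*)]
\item Which boundary functions can be prescribed?
\item Which sets can be left out of the boundary condition?
\item Is every bounded Borel function resolutive?
\end{enumerate}

In Section~2, we ask only that \(u(z_j)\to\phi(\zeta)\) along those sequences \(z_j\to\zeta\) on which some fixed negative plurisubharmonic function is bounded. This includes ordinary limits outside a b-pluripolar set. We assume nothing about the bounded domain \(\Omega\) and the measure \(\mu\) except solvability, in the same sense, for continuous data. Our main result, Theorem~\ref{main}, then says that for bounded \(\phi\) and Borel \(E\),
\begin{align*}
\text{a solution exists}&\iff\phi\text{ is quasicontinuous on }\bd\Omega\setminus E,\\
\text{it is unique}&\iff E\text{ is b-pluripolar}.
\end{align*}
Quasicontinuity refers to the capacity obtained by integrating the boundary relative extremal function. The theorem contains that of~\cite{nilsson1}, and it extends to quasibounded data. Quasicontinuous data have been used in a similar spirit for the \(p\)-Laplacian, with a Sobolev capacity, by Björn, Björn and Shanmugalingam~\cite{bjorn}.

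The hardest point is to show that a Borel set is b-pluripolar as soon as all of its compact subsets are. In Section~3, we prove more, namely that the boundary capacity is a Choquet capacity. For sets in the interior, the corresponding fact holds because negligible sets are pluripolar; see Bedford and Taylor~\cite{bt1} and Edigarian and Sigurdsson~\cite[Lemma~3.2]{edigarian}. That argument breaks down on the boundary (compare \cite[Example~4.8]{edigarian}). For instance, the extremal function of a nowhere dense compact set of positive length in the unit circle has upper limit \(0\), rather than \(-1\), at every point of the set. We use instead that an interchange of two monotone limits of maximal functions can be checked locally at the boundary. A regularity theorem of the same flavor, with stopping times in place of open sets, is known in gambling theory~\cite{maitra}; our proof does not rely on it.

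Section~4 answers question~c). On B-regular domains, every Borel function with two values is resolutive, but in the unit ball of \(\C^n\), \(n>1\), there is a Borel function with three values that is not.

\section{Quasicontinuous boundary values}
Throughout, \(\Omega\subset\C^n\) is a bounded domain, \(\lambda\) is Lebesgue measure on \(\Omega\) normalized to have mass one, and \(\psh^-(\Omega)\) consists of the plurisubharmonic functions \(v\leq0\) with \(v\not\equiv-\infty\). Subsets of \(\bd\Omega\) carry the relative topology. We write \(u^*\) and \(u_*\) for the semicontinuous regularizations of \(u\), defined on \(\bar\Omega\).

We use the following facts about locally bounded plurisubharmonic functions~\cite{bt1,bt2,guedj}. The Monge--Ampère operator is continuous along monotone sequences, and it is local in the plurifine topology. If \(\limsup_{z\to\bd\Omega}(u-w)\leq0\) and \((dd^cw)^n\leq(dd^cu)^n\) on \(\{w<u\}\), then \(u\leq w\) (the domination principle). Recall also that an inequality between two plurisubharmonic functions holds everywhere if it holds almost everywhere.

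\begin{definition}
Let \(v\in\psh^-(\Omega)\). A \textit{\(v\)-sequence} is a sequence \(z_j\in\Omega\), converging to a boundary point, with \(\inf_jv(z_j)>-\infty\). A function \(u\) has \textit{quasi-limits} \(\phi\) on \(S\subset\bd\Omega\) if there is \(v\in\psh^-(\Omega)\) such that \(u(z_j)\to\phi(\zeta)\) for every \(v\)-sequence \(z_j\to\zeta\in S\).
\end{definition}

Countably many \(v_k\in\psh^-(\Omega)\) can always be \textit{combined}: for small \(c_k>0\), the sum \(v=\sum c_kv_k\) lies in \(\psh^-(\Omega)\), and every \(v\)-sequence is a \(v_k\)-sequence for all \(k\). No \(v\)-sequence tends to a point where \(v^*=-\infty\), so ordinary limits outside a b-pluripolar set are quasi-limits on all of \(\bd\Omega\). The next lemma is proved as in \cite{rashkovskii} and \cite[Lemma~2.1]{nilsson1}.

\begin{lemma}\label{dom}
Let \(u,w\in\psh(\Omega)\cap L^\infty(\Omega)\) satisfy \((dd^cw)^n\leq(dd^cu)^n\), and let \(v\in\psh^-(\Omega)\). If \(\limsup_j(u-w)(z_j)\leq0\) for every \(v\)-sequence, then \(u\leq w\).
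\end{lemma}
\begin{proof}
Put \(M=\sup|u-w|\) and \(u_\varepsilon=u+\max(\varepsilon v,-M)\). Any sequence tending to the boundary has a subsequence that is a \(v\)-sequence, or one along which \(v\to-\infty\). In both cases \(\limsup(u_\varepsilon-w)\leq0\) along the subsequence. Hence \(u_\varepsilon\leq w\) by the domination principle, and we let \(\varepsilon\to0\).
\end{proof}

\begin{definition}
A measure \(\mu\) on \(\Omega\) is \textit{quasi-compliant} if for every \(g\in C(\bd\Omega)\) there is \(u_g\in\psh(\Omega)\cap L^\infty(\Omega)\) with \((dd^cu_g)^n=\mu\) and quasi-limits \(g\) on \(\bd\Omega\). As in~\cite{nilsson1}, \(\mu\) is \textit{compliant} if the limits are ordinary limits, and \textit{continuously compliant} if in addition every \(u_g\) is continuous.
\end{definition}

\begin{remark}
The zero measure is compliant exactly when \(\Omega\) is B-regular. It is quasi-compliant on every bounded planar domain, by \cite[Corollary~4.2.6]{ransford} and the fact that polar subsets of the boundary are b-pluripolar.
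\end{remark}

Fix a quasi-compliant \(\mu\). By Lemma~\ref{dom}, \(u_g\) is unique, increases with \(g\), and satisfies \(|u_g-u_{g'}|\leq\sup|g-g'|\). Since \(C(\bd\Omega)\) is separable, we may therefore fix one \(v_0\in\psh^-(\Omega)\) such that every \(u_g\) tends to \(g\) along \(v_0\)-sequences. If \(\mu\) is compliant, we take \(v_0=0\). For bounded \(\phi:\bd\Omega\to\R\), put
\[
P_\mu(\phi):=\big(\sup\{u\in\psh(\Omega)\cap L^\infty(\Omega)\suchthat(dd^cu)^n\geq\mu,\ u^*\leq\phi\text{ on }\bd\Omega\}\big)^*
\]
and \(P(\phi):=P_0(\phi)\). We call the functions in this family \textit{competitors} for \(\phi\). Both envelopes increase with \(\phi\) and commute with the addition of constants, \(P\) is positively homogeneous, and \(P_\mu(\phi)\leq P(\phi)\leq\sup\phi\).

\begin{lemma}\label{env}
Let \(\phi\), \(\phi'\) and \(f\) be bounded functions on \(\bd\Omega\).
\begin{enumerate}[label=(\roman*)]
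\item \(P_\mu(\phi)\) is a bounded solution of \((dd^cu)^n=\mu\). If continuous functions \(g_k\) decrease to \(\phi\), then \(u_{g_k}\searrow P_\mu(\phi)\). In particular, \(P_\mu(g)=u_g\) for continuous \(g\).
\item \(P_\mu(\phi)+P(\phi')\leq P_\mu(\phi+\phi')\). Consequently,
\[
|\phi-\phi'|\leq f\implies|P_\mu(\phi)-P_\mu(\phi')|\leq-P(-f).
\]
\item The zero measure is quasi-compliant, with the same \(v_0\).
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that \(g_k\searrow\phi\). Then \(u=\lim u_{g_k}\) is a bounded solution of the equation, and it dominates every competitor by Lemma~\ref{dom}. Since \(\limsup u(z_j)\leq\phi(\zeta)\) for every \(v_0\)-sequence \(z_j\to\zeta\), the function \(u+\max(\varepsilon v_0,-M)\) is a competitor for large \(M\). Hence \(u=P_\mu(\phi)\), which proves (i) for upper semicontinuous \(\phi\). In general, a competitor \(u\) for \(\phi\) is also a competitor for the upper semicontinuous function \(u^*|_{\bd\Omega}\leq\phi\). By Choquet's lemma, there is thus an increasing sequence of bounded upper semicontinuous \(\psi_k\leq\phi\) with \(P_\mu(\psi_k)\nearrow P_\mu(\phi)\) almost everywhere, and (i) follows.

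Adding competitors gives (ii). Finally, \(P(g)\) is maximal by the usual balayage argument, and \(u_g\leq P(g)\leq-u_{-g}\) by (i) and (ii). This proves (iii).
\end{proof}

The \textit{boundary relative extremal function}~\cite{sadullaev,djire} of a set \(A\subset\bd\Omega\), and the associated capacity, are
\[
\omega_A:=P(-\chi_A),\qquad\capa(A):=-\int_\Omega\omega_A\,d\lambda.
\]
If \(G\) is open, then \(\omega_G\to-1\) along every \(v_0\)-sequence tending to a point of \(G\). This follows from Lemma~\ref{env}(iii), by comparison with \(P(g)\) for continuous \(g\geq-\chi_G\). The following facts are known, see \cite[Section~3]{djire} and \cite[Lemma~4.9]{edigarian}.

\begin{lemma}\label{outer}
For every \(A\subset\bd\Omega\), we have \(\capa(A)=\inf\{\capa(G)\suchthat G\supset A\text{ open}\}\), and \(\capa(A)=0\) if and only if \(A\) is b-pluripolar. If \(v\in\psh^-(\Omega)\), then \(\capa(\{v^*<-k\})\to0\) as \(k\to\infty\).
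\end{lemma}
\begin{proof}
By Choquet's lemma, there are competitors \(u_k\nearrow\omega_A\) almost everywhere. The set \(G=\{u_k^*<-1+\varepsilon\}\) is open and contains \(A\), and \(u_k/(1-\varepsilon)\leq\omega_G\). This gives the first claim. If \(\capa(A)=0\), the sum of a sufficiently sparse subsequence of the \(u_k\) shows that \(A\) is b-pluripolar. The remaining claims hold because \(\max(v/k,-1)\) is a competitor for \(-\chi_{\{v^*<-k\}}\).
\end{proof}

We say that \(\phi\) is \textit{quasicontinuous} on \(S\subset\bd\Omega\) if there are open sets \(G\) of arbitrarily small capacity such that the restriction of \(\phi\) to \(S\setminus G\) is continuous. For a b-pluripolar set \(E\), the \textit{b-pluripolar hull} \(\hat E\) is the set on which \(v^*=-\infty\) for every \(v\in\psh^-(\Omega)\) with \(v^*|_E=-\infty\).

Here is our main result. One step in its proof is Theorem~\ref{choquet}, which is proved in Section~3 from the lemmas above.

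\begin{theorem}\label{main}
Let \(\mu\) be a quasi-compliant measure on a bounded domain \(\Omega\), let \(\phi:\bd\Omega\to\R\) be bounded, and let \(E\subset\bd\Omega\) be any set. Consider the Dirichlet problem
\begin{equation}\label{DP}
\begin{cases}
u\in\psh(\Omega)\cap L^\infty(\Omega)\\
(dd^cu)^n=\mu\\
u\text{ has quasi-limits }\phi\text{ on }\bd\Omega\setminus E.
\end{cases}
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item There is a solution if and only if \(\phi\) is quasicontinuous on \(\bd\Omega\setminus E\).
\item A solution is unique if and only if every compact subset of \(E\) is b-pluripolar. If \(E\) is Borel, or more generally Suslin, this holds if and only if \(E\) is b-pluripolar, and the solution is then \(P_\mu(\phi)\).
\item If \(\mu\) is compliant and \(\phi\) is continuous at every point outside \(E\), then there is a solution with ordinary limits on \(\bd\Omega\setminus E\), and \textup{(ii)} also holds within the class of such solutions. If moreover \(\mu\) is continuously compliant and \(E\) is b-pluripolar, the solution is continuous at every point of \(\Omega\setminus\hat E\).
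\end{enumerate}
\end{theorem}
\begin{proof}
Put \(S=\bd\Omega\setminus E\). Suppose first that \(u\) is a solution, attaining its boundary values along \(v\)-sequences. By Lemma~\ref{outer}, it is enough to show that \(\phi\) is continuous on \(S\cap\{v^*\geq-k\}\) for each \(k\). Let \(\zeta_j\to\zeta\) in this set. Each \(\zeta_j\) is the limit of a sequence on which \(v>-k-1\), so we may pick \(z_j\in\Omega\) with
\[
v(z_j)>-k-1,\qquad|z_j-\zeta_j|<1/j,\qquad|u(z_j)-\phi(\zeta_j)|<1/j.
\]
Then \(z_j\to\zeta\) is a \(v\)-sequence, and hence \(\phi(\zeta_j)\to\phi(\zeta)\).

Conversely, let \(\phi\) be quasicontinuous on \(S\). Choose open sets \(G_k\) with \(\capa(G_k)<2^{-k}\) such that \(\phi\) is continuous on \(S\cap F_k\), where \(F_k=\bd\Omega\setminus G_k\). Replacing \(G_k\) by \(G_1\cap\dots\cap G_k\), we may assume that the \(F_k\) increase. We first find a bounded function \(\psi\) on \(\bd\Omega\) such that
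\begin{equation}\label{star}
\psi=\phi\text{ on }S,\quad\text{and each }\psi|_{F_k}\text{ is continuous at every point of }S\cap F_k.
\end{equation}
For \(\eta\in E\cap\bigcup F_k\), let \(i\) be the least index with \(\eta\in F_i\). If \(S\cap F_i\neq\emptyset\), choose \(\eta_m\in S\cap F_i\) with \(|\eta_m-\eta|\to\dist(\eta,S\cap F_i)\), and put \(\psi(\eta)=\limsup\phi(\eta_m)\). At all other points put \(\psi=\phi\). If \(\zeta\in S\cap F_k\) and \(\eta\in E\cap F_k\) is close enough to \(\zeta\), then \(\zeta\in F_i\), because \(F_1,\dots,F_k\) are closed. Thus \(\psi(\eta)\) is a limit of values of \(\phi\) at points of \(S\cap F_k\) within distance \(3|\eta-\zeta|\) of \(\zeta\), and \eqref{star} follows.

We claim that \(P_\mu(\psi)\) solves \eqref{DP} for every bounded \(\psi\) satisfying \eqref{star}. The function
\[
v:=v_0+\sum_kk\,\omega_{G_k}
\]
belongs to \(\psh^-(\Omega)\), since the series converges in \(L^1(\lambda)\). Let \(z_j\to\zeta\in S\) with \(v(z_j)\geq-M\), and let \(k>M\). Then \(\omega_{G_k}(z_j)\geq-M/k>-1\), so \(\zeta\in F_k\). Put \(N=\sup|\psi|\). Given \(\delta>0\), \eqref{star} provides a continuous \(f\geq0\) with \(f(\zeta)=0\) and
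\[
|\psi-\phi(\zeta)|\leq\delta+f+2N\chi_{G_k}.
\]
By Lemma~\ref{env}(ii),
\[
|P_\mu(\psi)-P_\mu(0)-\phi(\zeta)|\leq\delta-P(-f)-2N\omega_{G_k}.
\]
Both \(P_\mu(0)\) and \(P(-f)\) tend to zero along \(z_j\), so
\[
\limsup_j|P_\mu(\psi)(z_j)-\phi(\zeta)|\leq\delta+2NM/k.
\]
Letting \(\delta\to0\) and \(k\to\infty\) proves the claim, and with it (i).

Next, suppose that \(E\) contains a compact set \(K\) that is not b-pluripolar. Then \(\psi-t\chi_K\) also satisfies \eqref{star}, so \(P_\mu(\psi-t\chi_K)\) is a solution for every \(t>0\). These solutions cannot all coincide, since \(P_\mu(\psi-t\chi_K)\leq N+t\omega_K\) and \(\omega_K\not\equiv0\).

Suppose instead that all compact subsets of \(E\) are b-pluripolar. Let \(u,u'\) be two solutions, both attaining their boundary values along \(v\)-sequences. The compact sets
\[
K_m:=\bd\Omega\cap\overline{\{z\in\Omega\suchthat v(z)>-m,\ |u(z)-u'(z)|>1/m\}}
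\]
lie in \(E\), so there are \(v_m\in\psh^-(\Omega)\) with \(v_m^*=-\infty\) on \(K_m\). Combine \(v\) and the \(v_m\) into \(v'\). No \(v'\)-sequence tends to a point of \(\bigcup K_m\), so \(u-u'\to0\) along every \(v'\)-sequence, and \(u=u'\) by Lemma~\ref{dom}.

By Theorem~\ref{choquet} and Lemma~\ref{outer}, a Suslin set is b-pluripolar if and only if all of its compact subsets are. In that case \(\omega_E=0\), so \(P_\mu(\psi)=P_\mu(\phi)\) by Lemma~\ref{env}(ii). This proves (ii).

Under the first assumptions of (iii), we may take \(v_0=0\), \(G_k=\emptyset\) and \(\psi=\phi\) above. All the solutions that we constructed then have ordinary limits on \(S\), which gives the first statement. For the last one we argue as in~\cite{nilsson1}. Let \(u=P_\mu(\phi)\) and \(z_0\in\Omega\setminus\hat E\), and pick \(v\in\psh^-(\Omega)\) with \(v^*|_E=-\infty\) and \(v(z_0)>-\infty\). The function \(w=u+\max(\varepsilon v,-2\sup|\phi|)\) satisfies \(w^*\leq\phi_*\) on \(\bd\Omega\), so there is \(g\in C(\bd\Omega)\) with \(w^*\leq g\leq\phi_*\). Then \(w\leq u_g\leq u\), and since \(u_g\) is continuous,
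\[
u_*(z_0)\geq u_g(z_0)\geq u(z_0)+\varepsilon v(z_0).
\]
Letting \(\varepsilon\to0\) shows that \(u\) is continuous at \(z_0\).
\end{proof}

\begin{remark}
In the unit disk, \(\capa\) is normalized outer arc length. By Lusin's theorem, quasicontinuity on the circle is then the same as measurability, so Theorem~\ref{main} solves the Dirichlet problem for all of \(L^\infty\).
\end{remark}

\begin{remark}
Some regularity of \(E\) is needed in the second sentence of (ii). Let \(E\) be a Bernstein subset of the unit sphere, so that neither \(E\) nor its complement contains an uncountable compact set. Points of the sphere are b-pluripolar, hence so are all compact subsets of \(E\). If \(v^*=-\infty\) on \(E\), then the \(F_\sigma\) set \(\{v^*>-\infty\}\) in the sphere is countable. The whole sphere would then be b-pluripolar, which contradicts the maximum principle.
\end{remark}

The following example shows that Theorem~\ref{main} reaches data that cannot be made continuous by discarding a b-pluripolar set, also in higher dimensions.

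\begin{example}
Let \(\B\subset\C^2\) be the unit ball, \(F(z)=2z_1z_2\), and \(T=\bd\B\cap\{|F|=1\}\). The torus \(T\) is not b-pluripolar, since \(\omega_T=-1\) on the bidisk with distinguished boundary \(T\). Take a Borel subset \(A\) of the unit circle such that both \(A\) and its complement meet every arc in positive length, and let \(h\) be the Poisson integral of \(\chi_A\). Then \(h\) tends to \(\chi_A\) along \(v\)-sequences for some \(v\). Using \(v\circ F\), we see that the pluriharmonic function \(u=h\circ F\) solves \eqref{DP} with \(\mu=0\) and \(E=\emptyset\), where \(\phi=h\circ F\) outside \(T\) and \(\phi=\chi_A\circ F\) on \(T\). However, \(u\) has no ordinary limit at any point of \(T\).
\end{example}

We end this section with unbounded data. Following~\cite{nilsson2}, a function \(u\) on \(\Omega\) is \textit{quasibounded} if there is \(v\in\psh^-(\Omega)\) such that for every \(\varepsilon>0\), we have \(|u|\leq M_\varepsilon-\varepsilon v\) for some constant \(M_\varepsilon\). For functions on \(\bd\Omega\), replace \(v\) by \(v^*\). We interpret the equation in the non-pluripolar sense,
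\begin{equation}\label{np}
(dd^c\max(u,-t))^n=\mu\quad\text{on }\{u>-t\},\text{ for all }t>0,
\end{equation}
which is the usual one when \(u\) is locally bounded.

\begin{theorem}\label{unbounded}
Let \(\mu\) be quasi-compliant and let \(\phi:\bd\Omega\to\R\). There is a quasibounded \(u\in\psh(\Omega)\) satisfying \eqref{np}, with quasi-limits \(\phi\) on \(\bd\Omega\), if and only if \(\phi\) is quasibounded and quasicontinuous. Such a function is unique.
\end{theorem}
\begin{proof}
If \(u\) exists, then \(\phi\) is quasicontinuous by the first paragraph of the previous proof. It is quasibounded, as one sees by approaching \(\zeta\) along a sequence on which \(v\to v^*(\zeta)\).

Conversely, put \(\phi_{k,l}=\max(\min(\phi,k),-l)\) and \(u_{k,l}=P_\mu(\phi_{k,l})\). For \(k,l\geq j\geq M_\varepsilon\) we have \(|\phi_{k,l}-\phi_{j,j}|\leq-\varepsilon v^*\), so Lemma~\ref{env}(ii) gives
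\[
u_{k,l}+\varepsilon v\leq u_{j,j},\qquad u_{j,j}+\varepsilon v\leq u_{k,l}.
\]
Hence \(u_l=(\sup_ku_{k,l})^*\) is a locally bounded solution of \((dd^cu_l)^n=\mu\), and the two inequalities persist for the decreasing limit \(u=\lim u_l\). They show that \(u\) is quasibounded and, by Theorem~\ref{main} applied to each \(\phi_{j,j}\), that it has quasi-limits \(\phi\). With \(f=\max(u+t,0)\), plurifine locality gives \(f(dd^c\max(u_l,-t))^n=f\mu\). Since \(f\) is plurisubharmonic and locally bounded, the Bedford--Taylor convergence theorem allows us to let \(l\to\infty\), which yields \eqref{np}.

Now let \(u,u'\) be two solutions, with a common \(v\) for their quasi-limits and their quasiboundedness. For \(t>3M_\varepsilon\), put
\[
w=\max(u+3\varepsilon v,-t),\qquad w'=\max(u',-t).
\]
Then \(\limsup(w-w')\leq0\) at the boundary, both along \(v\)-sequences and when \(v\to-\infty\). On the plurifine open set \(\{u+3\varepsilon v>-t\}\), which contains \(\{w'<w\}\), we have \(u>-t\) and \(2\varepsilon v>-t-M_\varepsilon\), and therefore \(u'\geq-M_\varepsilon+\varepsilon v>-t\). Thus \((dd^cw')^n=\mu\leq(dd^cw)^n\) there, and \(w\leq w'\) by the domination principle. Letting \(t\to\infty\) and then \(\varepsilon\to0\) gives \(u\leq u'\), and equality follows by symmetry.
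\end{proof}

\begin{remark}
In \cite[Section~3]{nilsson2}, \(\phi\) is assumed to have a minorant \(w\) in the Cegrell class \(\mathcal E(\Omega)\). In that case \(u\geq w+P_\mu(0)\), so \(u\) lies in the domain of definition of the Monge--Ampère operator~\cite{blocki}, and \(u_l\searrow u\) gives \((dd^cu)^n=\mu\) in that sense as well.
\end{remark}

\section{Capacitability of sets in the boundary}
In this section we assume only that the zero measure is quasi-compliant on \(\Omega\). Our aim is to show that \(\capa\) is continuous along increasing sequences of arbitrary sets. We begin with a version of Edwards' duality theorem~\cite{edwards}; compare \cite{wikstrom}. Let \(\mathcal J\) be the weak* compact set of probability measures \(\nu\) on \(\bd\Omega\) such that
\[
\int_\Omega P(g)\,d\lambda\leq\int_{\bd\Omega}g\,d\nu\quad\text{for all }g\in C(\bd\Omega),
\]
and for Borel sets \(A\subset\bd\Omega\), put
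\[
\gamma(A):=\sup_{\nu\in\mathcal J}\nu(A).
\]
Clearly, \(\gamma\) is continuous along increasing sequences of Borel sets.

\begin{lemma}\label{dual}
We have \(\gamma=\capa\) on open sets and on compact sets. For every Borel set \(A\), the function
\[
h_A:=\inf\{\omega_K\suchthat K\subset A\text{ compact}\}
\]
is plurisubharmonic and maximal, and \(\gamma(A)=-\int h_A\,d\lambda\).
\end{lemma}
\begin{proof}
The functional \(I(g)=\int P(g)\,d\lambda\) is superlinear on \(C(\bd\Omega)\), and \(I(g)\geq\inf g\). By the Hahn--Banach theorem, \(I(g)=\min_{\nu\in\mathcal J}\int g\,d\nu\). If \(G\) is open and \(g_k\searrow-\chi_G\) are continuous, then Lemma~\ref{env}(i) gives
\[
-\capa(G)=\inf_kI(g_k)=\inf_{\nu\in\mathcal J}\inf_k\int g_k\,d\nu=-\gamma(G).
\]
If \(K\) is compact, Lemma~\ref{outer} now shows that \(\gamma(K)\leq\capa(K)\). Conversely, let \(G_k\) be the open \(1/k\)-neighborhood of \(K\), and pick \(\nu_k\in\mathcal J\) with \(\nu_k(G_k)>\capa(K)-1/k\). A weak* cluster point \(\nu\) satisfies \(\nu(\bar G_k)\geq\capa(K)\) for all \(k\), so \(\nu(K)\geq\capa(K)\).

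By the regularity of each \(\nu\), there are increasing compact sets \(K_j\subset A\) with \(\capa(K_j)\to\gamma(A)\). The decreasing limit \(h=\lim\omega_{K_j}\) is maximal and has integral \(-\gamma(A)\). If \(K\subset A\) is compact, then \(\lim\omega_{K\cup K_j}\leq h\) has the same integral, so the two functions are equal and \(h\leq\omega_K\). Thus \(h=h_A\).
\end{proof}

The following lemma is the heart of the argument. It says that an increasing and a decreasing limit commute if they take place on separated parts of the boundary.

\begin{lemma}\label{swap}
Let \(A_{j,k,l}\subset\bd\Omega\) be Borel sets, decreasing in \(j\) and in \(k\), and increasing in \(l\). Suppose that every boundary point has a neighborhood \(V\) such that the sets \(A_{j,k,l}\cap V\) are independent of \(k\), or are independent of \(l\). Then
\[
\inf_k\sup_l\inf_j\gamma(A_{j,k,l})=\sup_l\inf_k\inf_j\gamma(A_{j,k,l}).
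\]
\end{lemma}
\begin{proof}
Put
\[
w_{k,l}=\big(\sup_jh_{A_{j,k,l}}\big)^*,\qquad w=\big(\sup_k\inf_lw_{k,l}\big)^*,\qquad w'=\inf_l\big(\sup_kw_{k,l}\big)^*.
\]
All limits are monotone, so \(w\) and \(w'\) are bounded maximal plurisubharmonic functions, and \(w\leq w'\). The two sides of the asserted identity are \(-\int w\,d\lambda\) and \(-\int w'\,d\lambda\). It thus suffices to show that \(w'\leq w\).

Fix \(\zeta\in\bd\Omega\) and a neighborhood \(V\) as in the hypothesis. Choose a compact neighborhood \(F\subset V\) of \(\zeta\) and a continuous \(f\geq0\) with \(f(\zeta)=0\) and \(f=1\) outside \(F\), and put \(b=-P(-f)\). Suppose that \(A,A'\) are Borel sets with \(A\cap V=A'\cap V\). For compact \(K\subset A\), we have \(K\cap F\subset A'\) and \(-\chi_K\geq-\chi_{K\cap F}-f\), so
\[
\omega_K\geq\omega_{K\cap F}-b\geq h_{A'}-b.
\]
By symmetry, \(|h_A-h_{A'}|\leq b\).

If the sets \(A_{j,k,l}\cap V\) are independent of \(l\), it follows that both \(w\) and \(w'\) are within \(b\) of \(\sup_kw_{k,1}\) almost everywhere. If they are independent of \(k\), both are within \(b\) of \(\inf_lw_{1,l}\) almost everywhere. In either case \(w'-2b\leq w\) almost everywhere, and hence everywhere, since \(-b\) is plurisubharmonic. As \(b\to0\) along every \(v_0\)-sequence tending to \(\zeta\), and \(\zeta\) was arbitrary, Lemma~\ref{dom} gives \(w'\leq w\).
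\end{proof}

For a Borel set \(B\) and an arbitrary set \(A\) in \(\bd\Omega\), define
\[
\gamma_B(A):=\inf\{\gamma(B\cup U)\suchthat U\supset A\text{ open}\}.
\]
Thus \(\gamma_\emptyset=\capa\). The set \(B\) is carried along so that we can later enlarge countably many sets, one at a time.

\begin{lemma}\label{compact}
If \(K\) is compact and \(B\) is Borel, then \(\gamma_B(K)=\gamma(B\cup K)\).
\end{lemma}
\begin{proof}
Only the inequality \(\leq\) needs proof, and we may assume that \(K\neq\emptyset\). Put \(K_k=\{\zeta\in\bd\Omega\suchthat\dist(\zeta,K)\leq1/k\}\), and let \(c<\gamma_B(K)\). We construct Borel sets \(B=B_0\supset B_1\supset\cdots\) such that
\[
\inf_k\gamma(B_i\cup K_k)>c\quad\text{for }i\geq0,\qquad B_i\cup K_i\text{ is compact for }i\geq1.
\]
The set \(B_0\) qualifies. Given \(B_{i-1}\), the regularity of the measures in \(\mathcal J\) provides increasing compact sets \(L_l\subset B_{i-1}\setminus K_i\) such that the sets
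\[
A_{k,l}:=(B_{i-1}\cap K_i)\cup L_l\cup K_k,\qquad k>i,
\]
satisfy \(\sup_l\gamma(A_{k,l})=\gamma(B_{i-1}\cup K_k)\) for every \(k>i\). These sets are independent of \(l\) in the interior of \(K_i\), and independent of \(k\) outside \(K_{i+1}\). By Lemma~\ref{swap}, there is \(l\) with \(\inf_k\gamma(A_{k,l})>c\), and we take \(B_i=(B_{i-1}\cap K_i)\cup L_l\).

The compact sets \(B_i\cup K_i\) decrease to a compact set \(L\subset B\cup K\), and each has capacity greater than \(c\). Every neighborhood of \(L\) contains one of them, so \(\gamma(B\cup K)\geq\capa(L)\geq c\) by Lemmas~\ref{outer} and~\ref{dual}.
\end{proof}

\begin{lemma}\label{exhaust}
Let \(G_l\) be open sets with \(\bar G_l\subset G_{l+1}\), and let \(A\subset\bigcup G_l\). Then \(\gamma_B(A)=\sup_l\gamma_B(A\cap G_l)\) for every Borel set \(B\).
\end{lemma}
\begin{proof}
Let \(c>c'>\sup_l\gamma_B(A\cap G_l)\), and choose open sets \(O_l\supset A\cap G_{l+1}\) with \(\gamma(B\cup O_l)<c'\). The open sets
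\[
W_j:=\bigcap_{l\leq j}\big(O_l\cup(\bd\Omega\setminus\bar G_l)\big)
\]
decrease and contain \(A\), and \(W_j\cap G_l\subset O_l\) for \(j\geq l\). For Borel sets \(S\), put
\[
\Gamma(S):=\sup_l\inf_j\gamma\big(B\cup S\cup(W_j\cap G_l)\big),
\]
so that \(\Gamma(\emptyset)<c\). Fix \(S\) and \(i\). The sets
\[
A_{j,k,l}:=B\cup S\cup(W_k\cap G_i)\cup(W_j\cap G_l),\qquad l>i,
\]
are independent of \(l\) on \(G_{i+1}\), and independent of \(k\) outside \(\bar G_i\). Moreover, \(A_{k,k,l}=B\cup S\cup(W_k\cap G_l)\). Lemma~\ref{swap} therefore gives
\[
\inf_k\Gamma\big(S\cup(W_k\cap G_i)\big)=\sup_l\inf_k\gamma(A_{k,k,l})=\Gamma(S).
\]
We can thus choose \(k_1,k_2,\dots\) successively so that the open sets \(S_i=\bigcup_{p\leq i}(W_{k_p}\cap G_p)\) satisfy \(\gamma(B\cup S_i)\leq\Gamma(S_i)<c\). Their union \(U\) is open and contains \(A\), and \(\gamma(B\cup U)=\lim\gamma(B\cup S_i)\leq c\). Hence \(\gamma_B(A)\leq c\). The reverse inequality in the lemma is trivial.
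\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{choquet}
Suppose that \(\Omega\) carries a quasi-compliant measure. Then \(\capa\) is a Choquet capacity on \(\bd\Omega\). In particular, every Suslin set \(A\subset\bd\Omega\) satisfies
\[
\capa(A)=\sup_{K\subset A}\capa(K),\qquad\omega_A=\inf_{K\subset A}\omega_K,
\]
where \(K\) runs through the compact subsets of \(A\).
\end{theorem}
\begin{proof}
We first show that
\begin{equation}\label{gdelta}
\gamma_B(D)=\gamma(B\cup D)\quad\text{for all \(G_\delta\) sets \(D\) and Borel sets \(B\).}
\end{equation}
Write \(D=\bigcap U_p\) with \(U_p\) open, and let \(c<\gamma_B(D)\). As in Choquet's argument, we use Lemma~\ref{exhaust} to choose compact sets \(F_p\subset U_p\) successively, with
\[
\gamma_B(D\cap F_1\cap\dots\cap F_p)>c.
\]
The compact set \(K=\bigcap F_p\) lies in \(D\), and each of its neighborhoods contains some \(F_1\cap\dots\cap F_p\). Hence \(\gamma_B(K)\geq c\), and Lemma~\ref{compact} gives \(\gamma(B\cup D)\geq\gamma(B\cup K)\geq c\). This proves \eqref{gdelta}.

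Now let \(A_j\nearrow A\) be arbitrary sets, and let \(c>\sup\capa(A_j)\). By Lemma~\ref{outer}, there are \(G_\delta\) sets \(D_j\supset A_j\) with \(\capa(D_j)=\capa(A_j)\). Replacing \(D_j\) by \(\bigcap_{i\geq j}D_i\), we may assume that they increase, say to \(D\). By \eqref{gdelta} with \(B=\emptyset\),
\[
\gamma(D)=\lim\gamma(D_j)=\lim\capa(A_j)<c.
\]
Applying \eqref{gdelta} to \(D_j\) with \(B=D\cup V_1\cup\dots\cup V_{j-1}\), we successively find open sets \(V_j\supset D_j\) such that
\[
\gamma(D\cup V_1\cup\dots\cup V_j)<c.
\]
The open set \(V=\bigcup V_j\) contains \(A\), so \(\capa(A)\leq\capa(V)=\gamma(V)\leq c\). Thus \(\capa(A_j)\to\capa(A)\).

The set function \(\capa\) is also monotone, and outer regular by Lemma~\ref{outer}, so it is a Choquet capacity. Choquet's theorem \cite[Theorem~30.13]{kechris} says that such a capacity is inner regular on Suslin sets, which is the first identity. If \(K_j\subset A\) are increasing compact sets with \(\capa(K_j)\to\capa(A)\), then \(\lim\omega_{K_j}\geq\omega_A\), and the two functions have the same integral. This gives the second identity.
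\end{proof}

\begin{remark}
It follows that a Borel set is b-pluripolar if and only if it is null for every measure in \(\mathcal J\). One direction, for Jensen measures at a point of a strictly pseudoconvex domain, is \cite[Theorem~4.3]{nilsson3}.
\end{remark}

\section{Borel boundary values in the unit ball}
When \(\phi\) is not quasicontinuous, its boundary values cannot be attained, but one may still hope that Perron's method singles out a solution, as it does in Brelot's theorem. Let \(\Omega\) be B-regular, and define the upper Perron solution of a bounded function \(\phi\) by
\[
\overline P(\phi):=\inf\{w\in\psh(\Omega)\cap L^\infty(\Omega)\suchthat(dd^cw)^n=0,\ w_*\geq\phi\text{ on }\bd\Omega\}.
\]
The domination principle gives \(P(\phi)\leq\overline P(\phi)\), and we call \(\phi\) \textit{resolutive} if equality holds.

\begin{theorem}\label{two}
On a B-regular domain, every bounded quasicontinuous function is resolutive, and so is every Borel function that takes only two values.
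\end{theorem}
\begin{proof}
Let \(\psi\geq\phi\) be bounded and lower semicontinuous. Then \(P(\psi)\geq P(g)\) for all continuous \(g\leq\psi\), so \(P(\psi)_*\geq\psi\) on \(\bd\Omega\), and therefore \(\overline P(\phi)\leq P(\psi)\).

A Borel function with two values has the form \(a-b\chi_A\) with \(b>0\), so it is enough to consider \(\phi=-\chi_A\). Taking \(\psi=-\chi_K\) for compact \(K\subset A\), Theorem~\ref{choquet} gives
\[
\overline P(\phi)\leq\inf_{K\subset A}\omega_K=\omega_A=P(\phi).
\]

Now let \(\phi\) be quasicontinuous with \(|\phi|\leq N\). By Tietze's theorem, there are open sets \(G_k\) with \(\capa(G_k)\to0\) and continuous functions \(g_k\) with \(|g_k|\leq N\) and \(g_k=\phi\) outside \(G_k\). The functions \(\psi_k=\min_{i\leq k}(g_i+2N\chi_{G_i})\) are lower semicontinuous and decreasing, and \(0\leq\psi_k-\phi\leq4N\chi_{G_k}\). By Lemma~\ref{env}(ii), \(P(\psi_k)\) decreases to \(P(\phi)\) almost everywhere, and hence everywhere.
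\end{proof}

In the linear theory, resolutivity passes from characteristic functions to all bounded Borel functions by addition and uniform approximation. Here it fails at the first step.

\begin{theorem}\label{three}
Let \(\B\) be the unit ball in \(\C^n\), \(n>1\). There is a Borel function \(\phi:\bd\B\to\{-1,0,2\}\), equal to \(2\) outside a compact set of surface measure zero, such that
\[
P(\phi)(0)\leq-\frac13<-\frac14\leq\overline P(\phi)(0).
\]
In particular, \(\phi\) is neither resolutive nor quasicontinuous.
\end{theorem}
\begin{proof}
For \(j\geq1\), the monomial \(z_1^{j+1}z_2^j\cdots z_n^j\) attains its maximum modulus on \(\bar\B\) exactly on the torus
\[
T_j:=\Big\{|z_1|^2=\frac{j+1}{nj+1},\ |z_2|^2=\dots=|z_n|^2=\frac{j}{nj+1}\Big\}.
\]
These tori are pairwise disjoint, and they converge to \(T=\{|z_1|^2=\dots=|z_n|^2=1/n\}\), which meets none of them. Choose pairwise disjoint neighborhoods \(V_j\subset\bd\B\setminus T\) of the \(T_j\), and put \(\varepsilon=1/12\). Normalizing high powers of the monomials, we obtain monomials \(f_j\) with
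\[
|f_j|=1\text{ on }T_j,\qquad|f_j|\leq1\text{ on }\bar\B,\qquad|f_j|\leq2^{-j}\varepsilon\text{ on }\bd\B\setminus V_j.
\]
The set \(A_j=T_j\cap\{\re f_j\leq-1/2\}\) has measure \(1/3\) for the normalized Haar measure \(\sigma_j\) on \(T_j\). Define
\[
\phi(\zeta):=
\begin{cases}
-1&\zeta\in\bigcup A_j\\
0&\zeta\in T\\
2&\text{otherwise.}
\end{cases}
\]

Let \(u\) be a competitor for \(\phi\), and let \(\delta>0\). Since \(u^*\) is upper semicontinuous and \(u^*\leq0\) on \(T\), we have \(u^*<\delta\) on \(T_j\) for large \(j\). Let \(p_j\) be the Poisson kernel of the polydisk with distinguished boundary \(T_j\). The polyradii are bounded away from zero, so \(p_j(z,\cdot)\geq\kappa(z)\) for \(z\) near \(0\), where \(\kappa\) is independent of \(j\) and \(\kappa(z)\to1\) as \(z\to0\). The submean inequality on the tori \(rT_j\) and Fatou's lemma, as \(r\nearrow1\), give
\[
u(z)\leq\int_{T_j}p_j(z,\cdot)\,u^*\,d\sigma_j\leq\delta-\frac{\kappa(z)}3.
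\]
Hence every competitor is at most \(-\kappa/3\) near the origin, and \(P(\phi)(0)\leq-1/3\).

Now let \(w\) belong to the defining family for \(\overline P(\phi)\). Since \(w_*\) is lower semicontinuous and \(w_*\geq0\) on \(T\), there is \(J\) such that \(w_*>-\varepsilon\) on \(T_j\) for all \(j>J\). The pluriharmonic polynomial \(h=2\sum_{j\leq J}\re f_j\) satisfies
\[
h\leq-1+2\varepsilon\text{ on }\bigcup_{j\leq J}A_j,\qquad h\leq2\varepsilon\text{ on }T\cup\bigcup_{j>J}T_j,\qquad h\leq2+2\varepsilon\text{ on }\bd\B.
\]
Outside the first two sets \(\phi=2\), so \(h\leq w_*+3\varepsilon\) on all of \(\bd\B\). The domination principle gives \(w(0)\geq h(0)-3\varepsilon=-1/4\). The last assertion follows from Theorem~\ref{two}.
\end{proof}

\begin{remark}
The proof uses only that \(w\) satisfies the comparison principle against pluriharmonic polynomials, so enlarging the upper class to other supersolutions does not restore resolutivity. We do not know an intrinsic description of the resolutive functions when \(n>1\).
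\end{remark}

\end{document}
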